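\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{{\bar\alpha}}\newcommand{\bb}{{\bar\beta}}
\newcommand{\bj}{{\bar j}}\newcommand{\bk}{{\bar k}}
\newcommand{\amin}{\alpha_{\min}}\newcommand{\one}{\mathbf 1}
\newcommand{\tD}{\widetilde\Delta}

\title{Hyperbolic wavelets and universal bases\\ for anisotropic Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
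Sch\"afer, Ullrich and Vedel proved that a single hyperbolic wavelet basis characterizes the Sobolev spaces of all anisotropies. We show that the same basis characterizes, with equivalent quasi-norms, the classical anisotropic Besov spaces with $1<p<\infty$, $0<q\le\infty$, and the Triebel--Lizorkin spaces with $1<p,q<\infty$.

No basis or frame can do more. Two spaces of different anisotropy have a common unconditional expansion if and only if both lie in this range or one of them is a Lebesgue space $L_p$, $1<p<\infty$. We also determine all parameters for which the hyperbolic Haar system is an unconditional basis.
\end{abstract}

\noindent{\bf Keywords:} Hyperbolic wavelets, Haar system, anisotropic Besov and Triebel--Lizorkin spaces, unconditional bases and frames.\\
{\bf Mathematics Subject Classification:} 42C40, 46E35, 46B15, 42B25.

\section{Introduction}

For every anisotropy $\ba$ there are wavelet bases describing the spaces $B^{s,\ba}_{p,q}(\R^d)$ and $F^{s,\ba}_{p,q}(\R^d)$, see \cite{GT,Tri}. These bases depend on $\ba$, which in applications is often the quantity to be estimated. One would therefore like a single system that serves all anisotropies. The natural candidate is the hyperbolic basis $(\psi_{\bj,\bk})$, formed by all tensor products of univariate wavelets.

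Abry, Clausel, Jaffard, Roux and Vedel \cite{ACJRV} described the anisotropic Besov spaces by hyperbolic wavelet coefficients up to a logarithmic correction, and exactly if $p=q=2$. Sch\"afer, Ullrich and Vedel \cite[Thm.~6.2]{SUV} obtained an exact description of the Sobolev spaces $W^{s,\ba}_p=F^{s,\ba}_{p,2}$, $1<p<\infty$. Their route leads through a new scale of hyperbolic spaces, and by \cite[Thm.~7.1]{SUV} this scale agrees with the classical one only in the Sobolev case. Related hybrid scales and their embeddings were studied in \cite{BHW,HvR}. Oswald \cite{Osw} settled the basis properties of the hyperbolic Haar system in the isotropic Besov spaces on the cube that are defined by first differences, with $0<s<1/p$.

Our first result is that the restriction to Sobolev spaces comes from the choice of sequence norm and not from the basis. We collect the levels $\bj$ in shells $\Gamma_n=\{\bj:n-1<\|\bj/\ba\|_\infty\le n\}$ and take a square function $S_n$ of the coefficients $\lambda(f)$ in each shell. Theorem~\ref{thm:wav} gives
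\begin{align*}
\|f\|_{B^{s,\ba}_{p,q}}&\asymp\Big(\sum_{n\ge0}2^{nsq}\|S_n\lambda(f)\|_p^q\Big)^{1/q}, && 1<p<\infty,\ 0<q\le\infty,\\
\|f\|_{F^{s,\ba}_{p,q}}&\asymp\Big\|\Big(\sum_{n\ge0}2^{nsq}(S_n\lambda(f))^q\Big)^{1/q}\Big\|_p, && 1<p,q<\infty.
\end{align*}
The assumptions on the wavelets are those of \cite[Thm.~6.2]{SUV}, which is the case $q=2$ of the second line. We call the spaces in these two ranges \emph{admissible}.

The main result, Theorem~\ref{thm:main}, shows that no other system reaches further. Two Besov or Triebel--Lizorkin spaces, with unrelated parameters, have a common unconditional expansion \emph{if and only if}
\begin{center}
both are admissible, or their anisotropies agree, or one of them is $L_p$ with $1<p<\infty$.
\end{center}
Redundant expansions and nonseparable spaces are included. For example, no basis or frame is unconditional in two H\"older spaces, or in two local Hardy spaces, of different anisotropy.

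Finally, Theorem~\ref{thm:haar} gives the exact range for the hyperbolic Haar system. In $W^{s,\ba}_p$ it is an unconditional basis if and only if
\[
\max\{1/p,1/2\}-1<s/\amin<\min\{1/p,1/2\}.
\]
For $p\ne2$ this range is strictly larger than the range $|s|/\amin<\min\{1/p,1-1/p\}$ of \cite[Thm.~6.3]{SUV}. We claim no novelty for the isotropic Besov case with $s>0$, which is the counterpart on $\R^d$ of Oswald's work.

The positive results combine known tools: anisotropic multiresolution as in \cite{GT,Tri}, the comparison of multiresolution projections with smooth frequency cut-offs as in \cite{GSU1}, and vector-valued square function estimates. The negative result is inspired by the absence of unconditional bases in $L_1$ (Pe\l czy\'nski, see \cite[1.d]{LT}) and in $L_p(\ell_1)$ (Aldous \cite{Ald}), and by Kalton's analysis of the atomic part of an operator on $L_1$ \cite{Kal}. Those theorems do not apply directly, since each of our separable spaces does have an unconditional basis. We show that an inadmissible space forces an unconditional expansion to act like point evaluation at a suitable position and scale. Among the spaces of another anisotropy, only $L_p$ is compatible with this. The reduction to one variable uses modulated test functions similar to those in \cite[Sect.~7]{SUV}.

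The {\bf structure} of the paper is as follows. Section~2 collects definitions and quoted results. Section~3 contains the wavelet characterization, Section~4 the classification of pairs, and Section~5 the sharp result for the Haar system.

We use the following {\bf notation}. Throughout, $d\ge2$. An anisotropy is a vector $\ba=(\alpha_1,\dots,\alpha_d)$ with positive entries of sum $d$. We put $\amin=\min_i\alpha_i$, $\|\bj/\ba\|_\infty=\max_i j_i/\alpha_i$ and $|\xi|_\ba=\max_i|\xi_i|^{1/\alpha_i}$. The pairing $\langle f,g\rangle=\int fg$ is bilinear. The conjugate exponent of $q$ is $q'$, with $q'=\infty$ for $q\le1$. By $\cB(\R^n)$ we denote the Schwartz functions with compact spectrum, that is, with compactly supported Fourier transform.

\section{Classical spaces and tools from Fourier analysis}

\subsection{Anisotropic Besov and Triebel--Lizorkin spaces}

Fix $\gamma>0$ such that $3\gamma$ does not exceed any entry of the (at most two) anisotropies under consideration. Let $\theta\in C^\infty(\R)$ be real and even, equal to $1$ on $[-1,1]$ and supported in $[-2^\gamma,2^\gamma]$. Let $\Theta_a$, $a\in\R$, be the univariate Fourier multiplier with symbol $\theta(2^{-a}\cdot)$. Put $U_n=\Theta_{n\alpha_1}\otimes\dots\otimes\Theta_{n\alpha_d}$ for $n\ge0$, $U_n=0$ for $n<0$, and
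\[
\Delta_n=\Delta_n^\ba=U_n-U_{n-1},\qquad \tD_n=\Delta_{n-1}+\Delta_n+\Delta_{n+1}.
\]
Then $\tD_n\Delta_n=\Delta_n$. Moreover, for $n\ge1$,
\begin{equation}\label{shell}
\operatorname{supp}\hat f\subset\{2^{n-2/3}\le|\xi|_\ba\le2^n\}\quad\Longrightarrow\quad\Delta_nf=f,\quad\Delta_mf=0\ \ (m\ne n).
\end{equation}

\begin{definition}
Let $A\in\{B,F\}$, $s\in\R$ and $0<p,q\le\infty$, with $p<\infty$ if $A=F$. Put $Y=\ell_q(L_p)$ if $A=B$ and $Y=L_p(\ell_q)$ if $A=F$. The space $A^{s,\ba}_{p,q}$ consists of all $f\in\cS'(\R^d)$ with
\[
\|f\|_{A^{s,\ba}_{p,q}}=\|(2^{ns}\Delta_nf)_{n\ge0}\|_Y<\infty.
\]
The space, or the triple $(A,p,q)$, is \emph{admissible} if $1<p<\infty$ and, in case $A=F$, also $1<q<\infty$.
\end{definition}

For $p\ge1$ we write $Y'$ for $\ell_{q'}(L_{p'})$ or $L_{p'}(\ell_{q'})$, respectively. We need the following facts from \cite[Ch.~5]{Tri} and \cite{JS}. The spaces do not depend on $\theta$, and $\cS$ is dense in them if $p,q<\infty$. For every $\ba$ we have $B^{0,\ba}_{2,2}=L_2$ and $F^{0,\ba}_{p,2}=L_p$, $1<p<\infty$. We refer to these as the \emph{Lebesgue spaces}. For $p<1$,
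\begin{equation}\label{sob}
B^{s,\ba}_{p,q}\hookrightarrow B^{\sigma,\ba}_{1,q},\qquad F^{s,\ba}_{p,q}\hookrightarrow B^{\sigma,\ba}_{1,1},\qquad\sigma=s-d(1/p-1).
\end{equation}
A sequence space is \emph{solid} if its quasi-norm is monotone in the moduli of the entries.

\begin{theorem}[{\cite[Thm.~5.23]{Tri}}]\label{thm:triebel}
Given finitely many spaces with the same anisotropy, there is an orthonormal basis of anisotropic wavelets whose coefficient map is an isomorphism of each of them onto a solid sequence space. It is an unconditional basis in those with $p,q<\infty$.
\end{theorem}

\subsection{Wavelets and vector-valued inequalities}

Let $\psi_0$ and $\psi$ be the real-valued scaling function and wavelet of an orthonormal multiresolution analysis on $\R$. We consider two cases.
\begin{itemize}
\item[(S)] For some $K,L\in\N$, both functions belong to $C^K$, their derivatives of order at most $K$ decay rapidly, and $\int x^l\psi(x)\,dx=0$ for $0\le l<L$.
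\item[(H)] $\psi_0=\one_{[0,1)}$ and $\psi=\one_{[0,1/2)}-\one_{[1/2,1)}$. Here we put $L=1$.
\end{itemize}
The functions $\psi_{0,k}=\psi_0(\cdot-k)$ and $\psi_{j,k}=2^{(j-1)/2}\psi(2^{j-1}\cdot-k)$, $j\in\N$, $k\in\Z$, form an orthonormal basis of $L_2(\R)$ and an unconditional basis of $L_p(\R)$, $1<p<\infty$. Let $M$ be the univariate Hardy--Littlewood maximal operator.

\begin{theorem}\label{thm:tools}
Let $1<p,q<\infty$.
\begin{itemize}
\item[(i)] Acting on each component, $M$ is bounded on $L_p(\R,\ell_q)$ and on $L_p(\R,\ell_q(\ell_2))$.
\item[(ii)] The operators $T_\epsilon$ given by $T_\epsilon\psi_{j,k}=\epsilon_{j,k}\psi_{j,k}$, $\epsilon_{j,k}=\pm1$, are uniformly bounded on $L_p(\R,\ell_q)$.
\end{itemize}
\end{theorem}

Part (i) is the Fefferman--Stein inequality and its extension to UMD lattices \cite{RdF}. In case (H), part (ii) is the UMD property of $\ell_q$, see \cite[Ch.~4]{HNVW}. In case (S) the $T_\epsilon$ are Calder\'on--Zygmund operators with uniform constants \cite{Mey}, so that \cite[Ch.~V]{GR} applies. By Fubini's theorem, both parts hold on $\R^d$ for operators acting in one variable.

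\subsection{Unconditional expansions}

\begin{definition}\label{def:exp}
An \emph{expansion} is a sequence of pairs $(e_\nu^*,e_\nu)$ in $\cS'(\R^d)$ such that
\[
\langle f,g\rangle=\sum_\nu\langle e_\nu^*,f\rangle\langle e_\nu,g\rangle,\qquad f,g\in\cS(\R^d).
\]
It is \emph{unconditional in} $X=A^{s,\ba}_{p,q}$ if all $e_\nu$ belong to $X$ and there is a constant $C$ such that
\[
\Big\|\sum_{\nu\in E}m_\nu\langle e^*_\nu,f\rangle e_\nu\Big\|_X\le C\|f\|_X
\]
for all $f\in\cS(\R^d)$, all finite sets $E$ and all $|m_\nu|\le1$.
\end{definition}

An unconditional basis with its coefficient functionals is an example. So is any frame whose analysis and synthesis maps are bounded between $X$ and a solid sequence space. A \emph{common} expansion for two spaces uses the same $e_\nu^*$ and $e_\nu$ in both. When an orthonormal system is called a basis of $X$, it is understood that its coefficient functionals are the inner products on $X\cap L_2$.

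\section{Hyperbolic wavelet analysis of the classical spaces}

For $\bj\in\N_0^d$ and $\bk\in\Z^d$ put
\[
\psi_{\bj,\bk}=\psi_{j_1,k_1}\otimes\dots\otimes\psi_{j_d,k_d},\qquad
Q_{\bj,\bk}=\prod_{i=1}^d2^{-(j_i-1)_+}[k_i,k_i+1),\qquad
\chi_{\bj,\bk}=|Q_{\bj,\bk}|^{-1/2}\one_{Q_{\bj,\bk}}.
\]

\begin{definition}
For $n\ge0$ let $\Gamma_n=\{\bj\in\N_0^d:n-1<\|\bj/\ba\|_\infty\le n\}$. For $\lambda=(\lambda_{\bj,\bk})$ put
\[
S_n\lambda=\Big(\sum_{\bj\in\Gamma_n}\sum_{\bk\in\Z^d}|\lambda_{\bj,\bk}\,\chi_{\bj,\bk}|^2\Big)^{1/2},\qquad
\|\lambda\|_{a^{s,\ba}_{p,q}}=\|(2^{ns}S_n\lambda)_{n\ge0}\|_Y.
\]
The space $a^{s,\ba}_{p,q}$ consists of the sequences for which this quasi-norm is finite.
\end{definition}

We begin with a square function estimate. For $g\in L_p$ let $Sg=(\sum_{\bj,\bk}|\langle g,\psi_{\bj,\bk}\rangle\chi_{\bj,\bk}|^2)^{1/2}$.

\begin{lemma}\label{lem:sq}
If $(A,p,q)$ is admissible, then $\|(g_n)\|_Y\asymp\|(Sg_n)\|_Y$ for all sequences $(g_n)$ in $L_p(\R^d)$.
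\end{lemma}

\begin{proof}
It suffices to treat $Y=L_p(\ell_q)$ with $1<p,q<\infty$, since the case of a single function yields the statement for $A=B$. By density and monotone convergence we may assume that there are finitely many $g_n$, each a finite sum $\sum c^n_{\bj,\bk}\psi_{\bj,\bk}$.

By Theorem~\ref{thm:tools}(ii), the involutions $T=T_{\epsilon^1}\otimes\dots\otimes T_{\epsilon^d}$ are uniformly bounded on $Y$. Hence $\|(g_n)\|_Y\asymp\|(Tg_n)\|_Y$. Average the $p$-th power over independent random signs. At each point $x$, the Kahane--Khintchine inequalities, applied in each of the $d$ groups of signs, give
\[
\mathbb E\|(Tg_n(x))\|_{\ell_q}^p\asymp\Big(\sum_n\mathbb E|Tg_n(x)|^q\Big)^{p/q}\asymp\Big(\sum_n\Big(\sum_{\bj,\bk}|c^n_{\bj,\bk}\psi_{\bj,\bk}(x)|^2\Big)^{q/2}\Big)^{p/q}.
\]
Let $\mathcal M$ be the composition of the maximal operators in the $d$ variables. Then $|\psi_{\bj,\bk}|\lesssim\mathcal M\chi_{\bj,\bk}$ and $\chi_{\bj,\bk}\lesssim\mathcal M\psi_{\bj,\bk}$. Thus, after integration, Theorem~\ref{thm:tools}(i) allows us to replace $\psi_{\bj,\bk}$ by $\chi_{\bj,\bk}$.
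\end{proof}

Let $P_b$, $b\in\N_0$, be the orthogonal projection onto the closed span of $\{\psi_{j,k}:j\le b\}$. Its kernel is $2^b\sum_k\psi_0(2^bx-k)\psi_0(2^by-k)$. Put $E_n=P_{\lfloor n\alpha_1\rfloor}\otimes\dots\otimes P_{\lfloor n\alpha_d\rfloor}$ for $n\ge0$, $E_n=0$ for $n<0$, and $D_n=E_n-E_{n-1}$. Then $D_n$ projects onto the wavelets with $\bj\in\Gamma_n$.

In case (S) let $\kappa_+=\kappa_-=\min\{K,L\}$. In case (H) let $\kappa_\pm$ be any numbers with
\[
0<\kappa_+<\min\{1/p,1/q\},\qquad0<\kappa_-<\min\{1/p',1/q'\},
\]
where the terms involving $q$ are omitted if $A=B$. In both cases $\kappa_\pm\le L$.

\begin{lemma}\label{lem:orth}
Let $(A,p,q)$ be admissible. Put $\varepsilon_m=2^{-m\kappa_+\amin}$ for $m\ge0$ and $\varepsilon_m=2^{-|m|\kappa_-\amin}$ for $m<0$. Then
\[
\|(\Delta_nD_{n-m}g_n)_n\|_Y+\|(D_n\Delta_{n-m}g_n)_n\|_Y\lesssim\varepsilon_m\|(g_n)_n\|_Y,\qquad m\in\Z.
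\]
\end{lemma}

\begin{proof}
Again we may assume $Y=L_p(\ell_q)$ with $1<p,q<\infty$. The case $A=B$ follows by taking $q=p$ and a single function.

\emph{Step 1: Univariate kernels.} Put $H_a(x)=2^a(1+2^a|x|)^{-2}$. Up to constants, the kernels of $\Theta_a$ and $P_b$ are bounded by $H_a(x-y)$ and $H_b(x-y)$. So both operators are dominated by $M$.

For $j\ge\max\{a,1\}$, Taylor's formula and the $L$ vanishing moments of $\psi$ give
\[
|\Theta_a\psi_{j,k}(x)|\lesssim2^{-j/2}2^{-(j-a)L}H_a(x-2^{1-j}k).
\]
Multiply by $|\psi_{j,k}(y)|$ and sum over $k$ and $j>b$. This yields the kernel bound
\begin{equation}\label{k1}
|\Theta_a(I-P_b)(x,y)|\lesssim2^{-(b-a)L}H_a(x-y),\qquad b\ge a-1.
\end{equation}
Next we claim that
\begin{equation}\label{k2}
|(I-\Theta_a)P_b(x,y)|\lesssim\omega(x)H_b(x-y),\qquad a\ge b,
\end{equation}
with $\omega=2^{-(a-b)K}$ in case (S) and $\omega(x)=(1+2^a\operatorname{dist}(x,2^{-b}\Z))^{-2}$ in case (H). In case (S), apply Taylor's formula to $\psi_0(2^b\cdot-k)$ and use that all moments of positive order of the kernel of $\Theta_a$ vanish. In case (H), the kernel is $2^b(I-\Theta_a)\one_J(x)$, where $J$ is the dyadic interval of length $2^{-b}$ containing $y$. The claim follows from $|(I-\Theta_a)\one_J(x)|\lesssim(1+2^a\operatorname{dist}(x,\partial J))^{-4}$.

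\emph{Step 2: Vector-valued bounds.} Let $\mu\ge0$, and let $T_n$ be either $(I-P_{b_n})\Theta_{a_n}$ with $b_n-a_n\ge\mu-1$, or $(I-\Theta_{a_n})P_{b_n}$ with $a_n-b_n\ge\mu$. We show that
\begin{equation}\label{vv}
\|(T_ng_n)\|_Y\lesssim2^{-\mu\kappa_+}\|(g_n)\|_Y,\qquad\|(T_n^{\mathsf T}g_n)\|_Y\lesssim2^{-\mu\kappa_-}\|(g_n)\|_Y,
\end{equation}
where $\mathsf T$ denotes the transpose. This follows at once from \eqref{k1}, \eqref{k2} and Theorem~\ref{thm:tools}(i), except for the operators $(I-\Theta_a)P_b$ in case (H).

There $\omega\le1$ is $2^{-b}$-periodic with mean $\lesssim2^{b-a}$, so $H_b*\omega\lesssim2^{b-a}$. For $0<\tau<1$ and $1/r=1-\tau$, H\"older's inequality gives
\[
|P_b(I-\Theta_a)g|\lesssim H_b*(\omega|g|)\le(H_b*\omega^{1/\tau})^\tau(H_b*|g|^r)^{1/r}\lesssim2^{-(a-b)\tau}(M|g|^r)^{1/r}.
\]
If $\tau=\kappa_-$, then $r<\min\{p,q\}$, and Theorem~\ref{thm:tools}(i) gives the second bound in \eqref{vv}. If $\tau=\kappa_+$, then $r<\min\{p',q'\}$. The same argument then applies in $Y'$, and duality gives the first bound.

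\emph{Step 3: Tensor products.} For $m=0$ the maximal inequality suffices. Let $m\ge1$. Then $\Delta_nD_{n-m}$ is a signed sum of four operators $(I-U_l)E_{l'}$, and $D_n\Delta_{n-m}$ is a signed sum of four operators $(I-E_l)U_{l'}$, always with $l-l'\ge m-1$. Expand $I-U_l$ and $I-E_l$ by the identity
\[
I-V_1\otimes\dots\otimes V_d=\sum_{i=1}^dV_1\otimes\dots\otimes V_{i-1}\otimes(I-V_i)\otimes I\otimes\dots\otimes I.
\]
In the $i$-th term, the $i$-th factor is an operator from Step 2 with $\mu=(m-1)\amin$. The other factors are dominated by $M$ or $M\circ M$. The first bound in \eqref{vv} therefore proves the assertion for $m\ge1$. The operators with $m\le-1$ are, up to a shift of $n$, the transposes of these, so the second bound applies to them.
\end{proof}

We can now prove the characterization. The coefficients of a distribution $f$ are defined by $\lambda_{\bj,\bk}(f)=\sum_{l\ge0}\langle\Delta_lf,\psi_{\bj,\bk}\rangle$. For $f\in L_2$ these are the usual inner products.

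\begin{theorem}\label{thm:wav}
Let $A^{s,\ba}_{p,q}$ be admissible. In case {\rm(S)} assume $K,L>|s|/\amin$. In case {\rm(H)} assume
\begin{align}
1/p-1&<s/\amin<1/p&&\text{if }A=B,\label{HB}\\
\max\{1/p,1/q\}-1&<s/\amin<\min\{1/p,1/q\}&&\text{if }A=F.\label{HF}
\end{align}
Then $f\mapsto\lambda(f)$ is an isomorphism of $A^{s,\ba}_{p,q}$ onto $a^{s,\ba}_{p,q}$. Its inverse is $\lambda\mapsto\sum_{\bj,\bk}\lambda_{\bj,\bk}\psi_{\bj,\bk}$, with unconditional convergence in $\cS'$. If $q<\infty$, then $(\psi_{\bj,\bk})$ is an unconditional basis of $A^{s,\ba}_{p,q}$.
\end{theorem}

\begin{proof}
Choose $\kappa_\pm$ with $-\kappa_-<s/\amin<\kappa_+$. Then $2^{ms}\varepsilon_m$ decays geometrically as $m\to\pm\infty$. Recall that $\|\cdot\|_Y^{\min\{1,q\}}$ is subadditive.

\emph{Step 1: Synthesis.} Let $\lambda$ be finitely supported. Put $g_n=\sum_{\bj\in\Gamma_n}\sum_\bk\lambda_{\bj,\bk}\psi_{\bj,\bk}$ and $R\lambda=\sum_ng_n$. Then $D_ng_n=g_n$, $Sg_n=S_n\lambda$ and
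\[
2^{ns}\Delta_nR\lambda=\sum_m2^{ms}\Delta_nD_{n-m}\big(2^{(n-m)s}g_{n-m}\big).
\]
Lemmas~\ref{lem:orth} and~\ref{lem:sq} give $\|R\lambda\|_{A^{s,\ba}_{p,q}}\lesssim\|(2^{ns}g_n)\|_Y\asymp\|\lambda\|_{a^{s,\ba}_{p,q}}$.

\emph{Step 2: Analysis.} For $f\in A^{s,\ba}_{p,q}$ define $g_n=\sum_lD_n\Delta_lf$, that is,
\[
2^{ns}g_n=\sum_m2^{ms}D_n\Delta_{n-m}\big(2^{(n-m)s}\tD_{n-m}f\big).
\]
By Lemma~\ref{lem:orth} this series converges absolutely in $L_p$, and $\|(2^{ns}g_n)\|_Y\lesssim\|f\|_{A^{s,\ba}_{p,q}}$. Pairing with $\psi_{\bj,\bk}\in L_{p'}$ shows that $\lambda(f)$ is well defined and that $Sg_n=S_n\lambda(f)$. By Lemma~\ref{lem:sq}, $\|\lambda(f)\|_{a^{s,\ba}_{p,q}}\lesssim\|f\|_{A^{s,\ba}_{p,q}}$.

\emph{Step 3: Convergence.} Let $q<\infty$. By dominated convergence, the unit vectors form an unconditional basis of $a^{s,\ba}_{p,q}$. So $R$ extends to this space, and the series $R\lambda$ converges unconditionally in $A^{s,\ba}_{p,q}$. We have $\lambda(R\lambda)=\lambda$ for finitely supported $\lambda$. We also have $R\lambda(f)=f$ for $f\in\cS$, because this series converges to $f$ in $L_2$. Both identities extend by density.

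If $q=\infty$, then $A=B$. Apply what has been proved to the larger spaces with parameters $(s-\delta,p,1)$, where $\delta>0$ is small. This gives the convergence in $\cS'$ and both identities. The bound of Step 1 extends to all $\lambda\in a^{s,\ba}_{p,\infty}$, because $\Delta_n$ applied to the partial sums of $R\lambda$ converges in $L_p$.
\end{proof}

\section{Common expansions for different anisotropies}

This section is devoted to the following classification.

\begin{theorem}\label{thm:main}
Let $X=A^{s,\ba}_{p,q}$ and $Z=G^{t,\bb}_{r,u}$ with $A,G\in\{B,F\}$. There is an expansion that is unconditional in both $X$ and $Z$ if and only if at least one of the following conditions holds:
\begin{itemize}
\item[(i)] $X$ and $Z$ are both admissible;
\item[(ii)] $\ba=\bb$;
\item[(iii)] $X$ or $Z$ is a Lebesgue space.
\end{itemize}
In these cases the expansion can be taken orthonormal. If moreover $p,q,r,u<\infty$, it can be taken to be an unconditional basis of both spaces.
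\end{theorem}

We prepare the proof with a lemma and a proposition. To an expansion we attach the form
\[
\Phi(f,g)=\sum_\nu|\langle e_\nu^*,f\rangle|\,|\langle e_\nu,g\rangle|.
\]
It has the following properties, with absolute constants.
\begin{itemize}
\item[(P1)] $\Phi$ is a seminorm in each argument, and $\Phi(f,g)\ge|\langle f,g\rangle|$.
\item[(P2)] $\Phi(f_1,g_1)+\Phi(f_2,g_2)\le\Phi(f_1+f_2,g_1+g_2)+2\Phi(f_1,g_2)+2\Phi(f_2,g_1)$.
\item[(P3)] $\sum_{k=1}^N\Phi(f,g_k)\lesssim\sqrt N\max_\pm\Phi(f,\sum_k\pm g_k)$, and likewise with the arguments exchanged.
\item[(P4)] $\sum_k\Phi(f_k,g_k)\lesssim\max_\pm\Phi(\sum_k\pm f_k,\sum_k\pm g_k)$, with independent signs in the two sums.
\end{itemize}
Property (P1) is clear. Properties (P3) and (P4) follow from the Cauchy--Schwarz and Khintchine inequalities, applied for each $\nu$. For (P2), let $a_i,b_i$ be complex numbers and put $w=|a_1b_2|+|a_2b_1|$. Then $2\min_i|a_ib_i|\le2|a_1b_1a_2b_2|^{1/2}\le w$, and hence
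\[
|a_1b_1|+|a_2b_2|\le|a_1b_1+a_2b_2|+w\le|(a_1+a_2)(b_1+b_2)|+2w.
\]

The first lemma removes the case $p<1$ by the usual passage to the Banach envelope. The \emph{reduced parameters} of $A^{s,\ba}_{p,q}$ are $(A,s,p,q)$ itself if $p\ge1$. If $p<1$, they are $(B,\sigma,1,q)$ for $A=B$ and $(B,\sigma,1,1)$ for $A=F$, with $\sigma$ from \eqref{sob}.

\begin{lemma}\label{lem:red}
Suppose that the expansion is unconditional in $X=A^{s,\ba}_{p,q}$. Then, with $s$, $Y$ and $Y'$ formed from the reduced parameters,
\begin{equation}\label{red}
\Phi(f,g)\lesssim\|(2^{ns}\Delta_nf)\|_Y\,\|(2^{-ns}\tD_ng)\|_{Y'},\qquad f,g\in\cB(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal N(g)$ be the last factor in \eqref{red}. For $h\in X$ we have $\langle h,g\rangle=\sum_n\langle\Delta_nh,\tD_ng\rangle$. H\"older's inequality, together with \eqref{sob} if $p<1$, gives $|\langle h,g\rangle|\lesssim\|h\|_X\mathcal N(g)$. Take $h=\sum_{\nu\in E}m_\nu\langle e_\nu^*,f\rangle e_\nu$ with suitable unimodular $m_\nu$. This yields
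\begin{equation}\label{red0}
\Phi(f,g)\lesssim\|f\|_X\,\mathcal N(g),
\end{equation}
which is the assertion if $p\ge1$.

Let $p<1$. Let $k_n$ be the convolution kernel of $\tD_n$ and put $c_n=\|\Delta_nf\|_1$. For each of the finitely many $n$ with $c_n\ne0$, choose a random point $y_n$ with density $|\Delta_nf|/c_n$ and set
\[
f_n=c_n\frac{\Delta_nf(y_n)}{|\Delta_nf(y_n)|}\,k_n(\cdot-y_n).
\]
Since $\Delta_nf=k_n*\Delta_nf$, we have $\mathbb E\langle e_\nu^*,f_n\rangle=\langle e^*_\nu,\Delta_nf\rangle$. Therefore
\[
\Phi(f,g)\le\mathbb E\,\Phi\Big(\sum_nf_n,g\Big)\le\sum_n\mathbb E\,\Phi(f_n,g).
\]
By scaling, $\|\Delta_mk_n\|_p\lesssim2^{nd(1-1/p)}$, and $\Delta_mk_n=0$ for $|m-n|>2$. So $\|f_n\|_X\lesssim2^{n\sigma}c_n$, and if $A=B$ also $\|\sum_nf_n\|_X\lesssim\|(2^{n\sigma}c_n)\|_{\ell_q}$. Now apply \eqref{red0} to the middle expression if $A=B$, and to the right one if $A=F$.
\end{proof}

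The next proposition is the core of the argument. Under a bound of $L_1$ type, it improves the inequality in (P1) by moving the absolute value inside the integral, at a suitable position and scale. For a function $f$ on $\R$ write $f_{\delta,z}(x)=f((x-z)/\delta)$.

\begin{proposition}\label{prop:loc}
Let $1\le p<\infty$, $0<q\le1$ and $b>1$. Suppose that $\Psi:\cB(\R)\times\cB(\R)\to[0,\infty)$ satisfies {\rm(P1)--(P3)} and, for all finite families,
\begin{equation}\label{reg}
\sum_k\Psi(f_k,g_k)\le C\Big\|\Big(\sum_k|f_k|^q\Big)^{1/q}\Big\|_p\,\Big\|\sup_k|g_k|\Big\|_{p'}.
\end{equation}
Then, for all real-valued $f,g\in\cB(\R)$,
\[
\int_\R|fg|\le\sup\big\{\delta^{-1}\Psi(f_{\delta,z},g_{\delta,z}):\ \delta\in b^\Z,\ z\in\R\big\}.
\]
\end{proposition}

\begin{proof}
We have $\Psi(f,g)\le C\|f\|_p\|g\|_{p'}$. So $\Psi$ extends by continuity to all $f\in L_p$ and all $g$ in the closure of $\cB(\R)$ in $L_{p'}$. This closure contains the continuous functions of compact support. Properties (P1)--(P3) and \eqref{reg} persist. The forms $\Psi_{\delta,z}(f,g)=\delta^{-1}\Psi(f_{\delta,z},g_{\delta,z})$ satisfy (P1), (P2) and
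\begin{equation}\label{unif}
\Psi_{\delta,z}(f,g)\le C\|f\|_p\|g\|_{p'}.
\end{equation}

\emph{Step 1: Separated supports.} Let $f$ be a step function and $g$ a continuous function. Assume that both are bounded by $1$ and supported in $[-R,R]$, and that their supports have distance at least $\rho>0$. Take $\Lambda\in b^\N$ with $\Lambda>2R/\rho$, and put $\delta_k=\Lambda^{-k}$ and $Z_k=\delta_k\Z\cap[0,1)$. We claim that
\begin{equation}\label{sqrtN}
\Sigma:=\sum_{k=1}^N\sum_{z\in Z_k}\Psi(f_{\delta_k,z},g_{\delta_k,z})\le C_R\sqrt N,\qquad N\in\N.
\end{equation}

All functions occurring in $\Sigma$ are supported in $[-R,R+1]$. Up to finitely many points, split this interval into finitely many open intervals $J$ on which every $f_{\delta_k,z}$ is constant. Let $x_J$ be the midpoint of $J$, and let $\mathcal I_J$ be the set of pairs $(k,z)$ with $f_{\delta_k,z}(x_J)\ne0$. For each $k$, this set contains at most $2R+1$ pairs. If $(k,z)\in\mathcal I_J$, then $g_{\delta_k,z}$ is supported in
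\[
\{x:\ \rho\delta_k\le|x-x_J|\le2R\delta_k\}.
\]
By the choice of $\Lambda$ these sets are disjoint for different $k$. Hence every signed sum $g_J=\sum_{(k,z)\in\mathcal I_J}\pm g_{\delta_k,z}$ satisfies $|g_J|\le(2R+1)\one_{[-R,R+1]}$. By (P1) and (P3), with suitable signs for each $J$,
\[
\Sigma\le\sum_J\sum_{(k,z)\in\mathcal I_J}\Psi(\one_J,g_{\delta_k,z})\lesssim\sqrt{(2R+1)N}\,\sum_J\Psi(\one_J,g_J).
\]
The intervals $J$ are disjoint, so \eqref{reg} bounds the last sum by $C(2R+1)^2$. This proves \eqref{sqrtN}.

Since $\#Z_k\ge1/\delta_k$, the average of $\Psi_{\delta_k,z}(f,g)$ over $z\in Z_k$ and then over $k\le N$ is $O(N^{-1/2})$. By homogeneity the normalization of $f$ and $g$ is irrelevant for this conclusion. Given two such pairs of functions, we may use the same $\Lambda$ for both. Consequently there are $\delta\in b^\Z$ and $z$ for which $\Psi_{\delta,z}$ is arbitrarily small on both pairs.

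\emph{Step 2: Splitting by sign.} Let $f,g\in\cB(\R)$ be real and nonzero, and let $0<\varepsilon<1$. By analyticity, $fg\ne0$ almost everywhere. Since $p<\infty$, there are step functions $f_1,f_2$ with compact supports in the open sets $\{fg>0\}$ and $\{fg<0\}$, respectively, such that
\[
\|f_1-f\one_{\{fg>0\}}\|_p+\|f_2-f\one_{\{fg<0\}}\|_p<\varepsilon.
\]
Choose a continuous $g_0$ of compact support with $\|g-g_0\|_{p'}<\varepsilon$. Choose also a continuous function $\chi$ that equals $1$ near $\operatorname{supp}f_1$ and $0$ near $\operatorname{supp}f_2$. Put $g_1=\chi g_0$ and $g_2=(1-\chi)g_0$.

By Step 1 there are $\delta\in b^\Z$ and $z$ with $\Psi_{\delta,z}(f_1,g_2)+\Psi_{\delta,z}(f_2,g_1)<\varepsilon$. Using \eqref{unif}, (P2) and (P1), we obtain
\begin{align*}
\Psi_{\delta,z}(f,g)&\ge\Psi_{\delta,z}(f_1+f_2,g_1+g_2)-O(\varepsilon)
\ge|\langle f_1,g_1\rangle|+|\langle f_2,g_2\rangle|-O(\varepsilon)\\
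&\ge|\langle f_1-f_2,g_0\rangle|-O(\varepsilon)\ge\int|fg|-O(\varepsilon).
\end{align*}
The implied constants depend only on $C$, $f$ and $g$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), use Theorem~\ref{thm:wav} with sufficiently smooth Daubechies wavelets. In cases (ii) and (iii), use Theorem~\ref{thm:triebel}, recalling that a Lebesgue space belongs to the scale of every anisotropy.

For the converse, suppose that a common unconditional expansion exists and that (i) and (ii) fail. We may assume that $X$ is inadmissible, and we show that $Z$ is a Lebesgue space. From now on, $(A,s,p,q)$ and $(G,t,r,u)$ denote the reduced parameters. Thus $p,r\ge1$, and $(A,p,q)$ is still inadmissible. As $\ba\ne\bb$ have the same sum, we can order the coordinates so that
\[
\alpha_1<\beta_1,\qquad\alpha_2>\beta_2.
\]
We work at frequencies $|\xi_1|\approx2^{N\alpha_1}$, $|\xi_2|\approx2^{N\beta_2}$. There $|\xi|_\ba$ is determined by $\xi_1$, whereas $|\xi|_\bb$ is determined by $\xi_2$.

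\emph{Step 1: Passage to one variable.} Write $x'=(x_1,x_3,\dots,x_d)$, and fix a real $\eta\in\cB(\R^{d-1})$ with $\|\eta\|_2=1$. For $N,l\in\N$ and $f\in\cB(\R)$ put
\[
J^\pm_{N,l}f(x)=\exp\big(\pm i\,2^{(N+l-1/3)\alpha_1}x_1\big)\,\eta(x')\,2^{N\beta_2/2}f(2^{N\beta_2}x_2).
\]
Then $\langle J^+_{N,l}f,J^-_{N,l}g\rangle=\langle f,g\rangle$. Since $\beta_2<\alpha_2$, the function $J^\pm_{N,l}f$ satisfies the hypothesis of \eqref{shell} with $n=N+l$, provided that $f$ and $l$ are fixed and $N$ is large.

Take $f_k,g_k\in\cB(\R)$ and distinct $l_k\in\N$, $k=1,\dots,m$. Apply (P4) to the functions $2^{-(N+l_k)s}J^+_{N,l_k}f_k$ and $2^{(N+l_k)s}J^-_{N,l_k}g_k$, and then apply \eqref{red} for $X$. The modulus $|J^\pm_{N,l}f|$ does not depend on $l$. The dilation contributes the factors $2^{N\beta_2(1/2-1/p)}$ and $2^{N\beta_2(1/2-1/p')}$, whose product is $1$. Hence, for large $N$,
\[
\sum_k\Phi(J^+_{N,l_k}f_k,J^-_{N,l_k}g_k)\le C\|(f_k)\|_Y\|(g_k)\|_{Y'}.
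\]
Here $Y$ and $Y'$ are now taken over $\R$, and $C$ does not depend on $m$, the $l_k$ or the functions.

Fix a free ultrafilter $\mathcal U$ on $\N$ and define
\[
\Psi(f,g)=\lim_{l\to\mathcal U}\ \lim_{N\to\mathcal U}\Phi(J^+_{N,l}f,J^-_{N,l}g),\qquad f,g\in\cB(\R).
\]
The limits are finite by the case $m=1$, and $\Psi$ inherits (P1)--(P3). In the preceding inequality, take the limit in $N$ and then successively the limits in $l_m,\dots,l_1$. This gives
\begin{equation}\label{PsiX}
\sum_k\Psi(f_k,g_k)\le C\|(f_k)\|_Y\|(g_k)\|_{Y'}.
\end{equation}

\emph{Step 2: The space $X$.} If $p=1$, then \eqref{PsiX} for single functions reads $\Psi(f,g)\le C\|f\|_1\|g\|_\infty$. Summation gives \eqref{reg} with both exponents equal to $1$. If $A=F$, $1<p<\infty$ and $q\le1$, then \eqref{PsiX} is exactly \eqref{reg}. The remaining inadmissible cases are $p=\infty$, and $A=F$ with $1<p<\infty$, $q=\infty$. In these, the same reasoning gives \eqref{reg} with exponents $(p',1)$ for the form $(f,g)\mapsto\Psi(g,f)$.

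So in every case the conclusion of Proposition~\ref{prop:loc} holds for $\Psi$. We use it with $b=2^{\beta_2}$.

\emph{Step 3: The space $Z$.} Let $\cB_0$ consist of the functions in $\cB(\R)$ whose spectrum does not contain $0$. For $m\in\Z$ put $\Omega_m=\Theta_{m\beta_2}-\Theta_{(m-1)\beta_2}$ and $\widetilde\Omega_m=\Omega_{m-1}+\Omega_m+\Omega_{m+1}$. Fix $l$ and $f\in\cB_0$. For large $N$ we have
\[
\Delta^\bb_{N+m}J^\pm_{N,l}f=J^\pm_{N,l}\Omega_mf\qquad\text{for all }m\in\Z.
\]
Indeed, for $m$ below a bound depending only on $f$, both sides vanish because of the cut-off in $\xi_2$. For the other $m$, the cut-offs in the remaining variables act as the identity when $N$ is large, because $\alpha_1<\beta_1$.

Let $W,W'$ be the mixed-norm spaces over $\R$ and $m\in\Z$ that belong to $(G,r,u)$. Then \eqref{red} for $Z$ yields
\[
\Psi(f,g)\lesssim\|f\|_*\|g\|_{**},\qquad\|f\|_*=\|(2^{mt}\Omega_mf)\|_W,\quad\|g\|_{**}=\|(2^{-mt}\widetilde\Omega_mg)\|_{W'}.
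\]
For $\delta\in b^\Z$ we have $\|f_{\delta,z}\|_*\|g_{\delta,z}\|_{**}=\delta\|f\|_*\|g\|_{**}$. Step 2 therefore gives
\begin{equation}\label{lattice}
\int_\R|fg|\lesssim\|f\|_*\|g\|_{**}
\end{equation}
for real $f,g\in\cB_0$. Splitting into real and imaginary parts extends this to all $f,g\in\cB_0$.

\emph{Step 4: Test functions.} Choose $\zeta\in\cB(\R)$ with $\zeta(0)\ne0$ and with spectrum so close to $0$ that $\zeta_m(x)=\exp(ib^{m-1/3}x)\zeta(x)$ has spectrum in $[b^{m-2/3},b^m]$ for all $m\ge0$. Then $\Omega_m\zeta_m=\zeta_m$ and $\Omega_n\zeta_m=0$ for $n\ne m$. We insert four kinds of functions in \eqref{lattice}.

(a) The choice $f=\zeta_m$, $g=\zeta_n$ gives $1\lesssim2^{(m-n)t}$ for all $m,n\ge0$. Hence $t=0$.

(b) Take $f=\sum_{m=1}^N\pm\zeta_m$ and $g=\zeta_0$, and average over the signs. Khintchine's inequality gives $N^{1/2}\lesssim N^{1/u}$. Exchanging $f$ and $g$ gives $N^{1/2}\lesssim N^{1/u'}$. Hence $u=2$.

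(c) Let $G=B$. Take $f=\sum_{m=1}^N\zeta_m(\cdot-my)$ and $g=\sum_{m=1}^N\zeta_0(\cdot-my)$, and let $y\to\infty$. We obtain $N\lesssim N^{1/2+1/r'}$. Exchanging $f$ and $g$ gives $N\lesssim N^{1/r+1/2}$. Hence $r=2$.

(d) Let $G=F$ and suppose that $r=1$. Take $f=b^n\zeta_0(b^n\cdot)$ and $g=\sum_{m=1}^N\zeta_0(b^m\cdot)$. Then $\|f\|_*=\|\zeta\|_1$ and $\|g\|_{**}\lesssim N^{1/2}$. As $n\to\infty$, the left side of \eqref{lattice} tends to $\|\zeta\|_1|g(0)|=N\|\zeta\|_1|\zeta(0)|$. This is impossible for large $N$. Hence $r>1$.

The reduced parameters of $Z$ are thus $(B,0,2,2)$ or $(F,0,r,2)$ with $1<r<\infty$. Since $r>1$, they are the original parameters, and $Z$ is a Lebesgue space.
\end{proof}

\begin{corollary}\label{cor:sharp}
A hyperbolic wavelet system of type {\rm(S)} or {\rm(H)} is not unconditional in any inadmissible space $A^{s,\ba}_{p,q}$.
\end{corollary}

\begin{proof}
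By Theorem~\ref{thm:wav}, the system is unconditional in $F^{t,\bb}_{2,2}$ for any $\bb\ne\ba$ and all small $t>0$. The pair formed by this space and an inadmissible $A^{s,\ba}_{p,q}$ satisfies none of (i)--(iii).
\end{proof}

\begin{remark}\rm
For $1<p<\infty$, Theorem~\ref{thm:wav} replaces the logarithmic correction in \cite{ACJRV} by an exact description. For $p\le1$ and $p=\infty$, Theorem~\ref{thm:main} shows that neither a different sequence norm nor a different linear expansion can give an exact solid description for two anisotropies at once. The spaces $F^{s,\ba}_{\infty,q}$, and anisotropies not aligned with the coordinate axes, are not treated here.
\end{remark}

\section{Hyperbolic Haar characterization}

Let $\mathcal H_d$ be the system $(\psi_{\bj,\bk})$ in case (H). We show that conditions \eqref{HB} and \eqref{HF} are necessary, endpoints included, by reducing to the known univariate results.

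\begin{theorem}[{\cite[Thm.~1.1]{GSU2}, \cite[Thm.~1.1]{SU}}]\label{thm:1d}
Let $(A,p,q)$ be admissible and $q<\infty$. The Haar system is an unconditional basis of $B^\sigma_{p,q}(\R)$ if and only if $1/p-1<\sigma<1/p$. It is an unconditional basis of $F^\sigma_{p,q}(\R)$ if and only if $\max\{1/p,1/q\}-1<\sigma<\min\{1/p,1/q\}$.
\end{theorem}

\begin{theorem}\label{thm:haar}
Let $0<p,q<\infty$ and $s\in\R$.
\begin{itemize}
\item[(i)] $\mathcal H_d$ is an unconditional basis of $B^{s,\ba}_{p,q}(\R^d)$ if and only if $p>1$ and \eqref{HB} holds.
\item[(ii)] $\mathcal H_d$ is an unconditional basis of $F^{s,\ba}_{p,q}(\R^d)$ if and only if $p,q>1$ and \eqref{HF} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:wav}. Conversely, let $\mathcal H_d$ be an unconditional basis of $X=A^{s,\ba}_{p,q}$. By Corollary~\ref{cor:sharp}, $X$ is admissible.

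Assume $\alpha_1=\amin$ and put $X_1=A^{s/\alpha_1}_{p,q}(\R)$. The univariate operators $\Delta_0^1=\Theta_0$ and $\Delta_n^1=\Theta_{n\alpha_1}-\Theta_{(n-1)\alpha_1}$, $n\ge1$, form a Littlewood--Paley decomposition with dilation factor $2^{\alpha_1}$. Hence $\|g\|_{X_1}\asymp\|(2^{ns}\Delta^1_ng)\|_Y$.

Choose a real $\eta\in\cB(\R^{d-1})$ with spectrum in $[-1,1]^{d-1}$ and $\int_{[0,1)^{d-1}}\eta=1$. Define $Jg=g\otimes\eta$ and $\langle Vf,\varphi\rangle=\langle f,\varphi\otimes\eta\rangle$. Then $\Delta_nJ=J\Delta_n^1$ and $V\Delta_n=\Delta_n^1V$. By the inequalities of Minkowski and H\"older, $J:X_1\to X$ and $V:X\to X_1$ are bounded. Moreover, $V$ is onto, since $VJ=\|\eta\|_2^2\,I$.

The operator $V$ maps each element of $\mathcal H_d$ to a multiple of a univariate Haar function, and $V(h\otimes\one_{[0,1)^{d-1}})=h$. So the univariate Haar functions belong to $X_1$ and span a dense subspace. For a finite set $E$ of them, let $\Pi_E$ be the coordinate projection of $X$ onto the span of $\{h\otimes\one_{[0,1)^{d-1}}:h\in E\}$. Then
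\[
V\Pi_EJg=\sum_{h\in E}\langle g,h\rangle h,\qquad g\in X_1\cap L_2,
\]
and these operators are bounded on $X_1$ uniformly in $E$. Thus the Haar system is an unconditional basis of $X_1$. Theorem~\ref{thm:1d} with $\sigma=s/\amin$ gives \eqref{HB} or \eqref{HF}, respectively.
\end{proof}

\end{document}
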